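\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A short proof of the weak Harnack inequality \\ for eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sz\'ekelyhidi-Weinkove established a weak Harnack inequality for the Hessian eigenvalues of convex solutions to elliptic equations of Bian-Guan type. We give a short proof of their theorem. Each eigenvalue is replaced by a comparable smooth function of the Hessian, which turns out to be a supersolution of a linear equation.
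\end{abstract}

\maketitle

\section{Introduction}

For many elliptic equations, the Hessian of a convex solution cannot change rank from point to point. This phenomenon was discovered by Caffarelli-Friedman \cite{CF} and Yau (see \cite{SWYY}). It was extended by Korevaar-Lewis \cite{KL}, and to fully nonlinear equations by Caffarelli-Guan-Ma \cite{CGM} and Bian-Guan \cite{BG}, under a convexity condition that goes back to Alvarez-Lasry-Lions \cite{ALL}. Sz\'ekelyhidi-Weinkove \cite{SW2} turned the theorem of Bian-Guan into an estimate, by showing that each of the eigenvalues
$$\lambda_1 \le \cdots \le \lambda_n$$
of the Hessian obeys a weak Harnack inequality.

The proof in \cite{SW2} is based on the sums $Q_k = \lambda_k + 2\lambda_{k-1} + \cdots + k\lambda_1$, introduced in \cite{SW}. These are not smooth, and working with them involves semi-concavity, Alexandrov's theorem, variation formulas for repeated eigenvalues in the spirit of \cite{BCD}, and two approximation arguments. The differential inequalities for the $Q_k$ are also coupled, and an induction is needed to combine them. Bryan-Ivaki-Scheuer \cite{BIS} and Ogden-Yuan \cite{OY} later gave viscosity proofs of constant rank theorems. Their inequality for an eigenvalue assumes that all the lower ones vanish identically, so it does not yield the estimate of \cite{SW2}.

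In this note we never differentiate an eigenvalue. We work instead with the number $t>0$ determined by
\begin{equation} \label{introt}
\sum_{i=1}^n \frac{t}{t+\lambda_i+\ve} = \ell - \frac12,
\end{equation}
where $\ve>0$. The left side is a smoothed count of the eigenvalues lying below $t$, and so $t$ is comparable to $\lambda_\ell+\ve$. It depends smoothly on the Hessian, and differentiating \eqref{introt} twice leads to a differential inequality involving $t$ alone. The classical weak Harnack inequality then applies as it stands.

The use of a smooth function of $D^2u+\ve I$ follows Bian-Guan \cite{BG}, whose test function is built from elementary symmetric polynomials and their quotients. Defining a substitute for an eigenvalue through the trace of the resolvent is also a known device. Compare the barriers of Batson-Spielman-Srivastava \cite{BSS} and the ``soft spectral edges'' of Srivastava-Vershynin \cite{SV}, which concern the extreme eigenvalues, or the effective degrees of freedom in ridge regression.

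Here is the precise setting. Write $B_r$ for the ball of radius $r$ about the origin in $\mathbb{R}^n$, and $B=B_1$. Denote by $\Sym_n$ the real symmetric $n\times n$ matrices and by $\Sym_n^+$ the positive definite ones. Let $F=F(A,p,u,x)$ be a $C^2$ function on $\Sym_n \times \mathbb{R}^n \times \mathbb{R} \times B$ such that, for every fixed $p$,
\begin{equation} \label{convex}
F(A^{-1},p,u,x) \quad \textrm{is a locally convex function of } (A,u,x) \in \Sym_n^+ \times \mathbb{R} \times B.
\end{equation}
Let $u\in C^3(B)$ be a convex function with
\begin{equation} \label{eqn}
F(D^2u,Du,u,x)=0.
\end{equation}
Superscripts on $F$ denote partial derivatives at $(D^2u,Du,u,x)$. We assume that the symmetric matrix $F^{ab}=\partial F/\partial A_{ab}$ satisfies, for some constant $\Lambda$,
\begin{equation} \label{elliptic}
0<\Lambda^{-1} I \le (F^{ab}) \le \Lambda I \quad \textrm{on } B.
\end{equation}
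A constant will be called \emph{uniform} if it is determined by $n$, $\Lambda$, $\|u\|_{C^3(B)}$ and $\|F\|_{C^2}$. The bounds on $F$ are used only near the points $(D^2u,Du,u,x)$.

\begin{theorem}[Sz\'ekelyhidi-Weinkove \cite{SW2}] \label{mainthm}
Under these assumptions there are uniform constants $C_0,q>0$ for which the eigenvalues $0\le\lambda_1\le\cdots\le\lambda_n$ of $D^2u$ satisfy
$$\|\lambda_\ell\|_{L^q(B_{1/2})} \le C_0 \inf_{B_{1/2}} \lambda_\ell, \qquad \ell=1,\ldots,n.$$
\end{theorem}

As in \cite{SW2}, one recovers the theorem of Bian-Guan.

\begin{corollary}
The rank of $D^2u$ is the same at all points of $B$.
\end{corollary}

To see this, note that the zero set of each $\lambda_\ell$ is closed in $B$ by continuity, and open by Theorem \ref{mainthm} rescaled to small balls.

The note is organized as follows. Section \ref{sectionprelim} contains two elementary facts about matrices and states the two textbook results on linear equations that we use. In Section \ref{sectiondi} we show that
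$$F^{ab}t_{ab} \le C(t+|Dt|),$$
and in Section \ref{sectionproof} we deduce Theorem \ref{mainthm}.

\section{Preliminaries} \label{sectionprelim}

From now on $\ell\in\{1,\ldots,n\}$ is fixed. The norm of a matrix is $|X|=(\sum_{i,j} X_{ij}^2)^{1/2}$.

\subsection{Two facts about matrices}
We begin with the substitute for the $\ell$th eigenvalue.

\begin{proposition} \label{propt}
Let $W\in\Sym_n^+$ have eigenvalues $w_1\le\cdots\le w_n$. There is a unique $t=t(W)>0$ for which the numbers $\theta_i = t/(t+w_i)$ add up to $\ell-\frac12$. It is a smooth function of $W$, and
\begin{equation} \label{compare}
\frac{w_\ell}{2n} \le t \le 2n\, w_\ell, \qquad \sum_i \theta_i(1-\theta_i) \ge \frac{1}{4n}.
\end{equation}
\end{proposition}

\begin{proof}
The sum $\sum_i\theta_i = \tr \big((I+W/t)^{-1}\big)$ is smooth in $(W,t)$, has positive $t$-derivative, and goes from $0$ to $n$ as $t$ goes from $0$ to $\infty$. So $t(W)$ exists, is unique, and is smooth by the implicit function theorem. Since $1>\theta_1\ge\cdots\ge\theta_n>0$,
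$$\ell\,\theta_\ell \le \ell-\tfrac12 \le \ell-1+n\,\theta_\ell.$$
Hence $\theta_\ell$ and $1-\theta_\ell$ both lie in $[\frac{1}{2n},1]$. Their quotient is $t/w_\ell$, and their product is at least $\frac{1}{4n}$ because one of them is at least $\frac12$.
\end{proof}

The condition \eqref{convex} will produce a term containing the inverse of the Hessian. The next proposition lets us replace $A^{-1}$ by $(A+sI)^{-1}$ in such a term, with an error of order $s$.

\begin{proposition} \label{propshift}
Let $A,E\in\Sym_n^+$ with $\Lambda^{-1}I\le E\le\Lambda I$, let $T\in\Sym_n$, and let $s,M>0$. Then there is $X\in\Sym_n$ with $|X|\le\Lambda^2|T|$ and
$$\tr(EXA^{-1}X) + M|X-T| \le \tr\big(ET(A+sI)^{-1}T\big) + \Lambda^3M^2s.$$
\end{proposition}

\begin{proof}
Suppose first that $E=I$ and $\Lambda=1$. Put
$$G=(A+sI)^{-1}, \qquad N=AG=I-sG, \qquad X=NTN.$$
Since $0\le N\le I$, we have $|X|\le|T|$, and $T-X=sGT+sNTG$ has norm at most $2s|GT|$. Moreover $NA^{-1}N=G-sG^2$, so
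$$\tr(XA^{-1}X) = |A^{-1/2}NTN|^2 \le |A^{-1/2}NT|^2 = \tr(TGT)-s|GT|^2.$$
The result follows from $2Ms|GT|-s|GT|^2\le M^2s$.

The general case is a change of basis. For $Y\in\Sym_n$ write $\tilde Y=E^{1/2}YE^{1/2}$, so that
$$\Lambda^{-1}|Y|\le|\tilde Y|\le\Lambda|Y|, \qquad \tr(EYZ^{-1}Y)=\tr(\tilde Y\tilde Z^{-1}\tilde Y) \quad \textrm{for } Z\in\Sym_n^+.$$
Let $\tilde X$ be given by the first case, applied to $\tilde A,\tilde T,\Lambda s,\Lambda M$. Then $|X|\le\Lambda|\tilde T|\le\Lambda^2|T|$ and
$$\tr(EXA^{-1}X)+M|X-T| \le \tr\big(\tilde T(\tilde A+\Lambda sI)^{-1}\tilde T\big)+\Lambda^3M^2s.$$
To finish, note that $\tilde A+\Lambda sI\ge\tilde A+sE=\tilde Z$ for $Z=A+sI$, and so $(\tilde A+\Lambda sI)^{-1}\le\tilde Z^{-1}$.
\end{proof}

\subsection{Linear elliptic equations}
Let $(a^{ij})$ be a measurable symmetric matrix function on $B$ with $\Lambda^{-1}I\le(a^{ij})\le\Lambda I$. We quote interior regularity and the Krylov-Safonov weak Harnack inequality.

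\begin{proposition}[{\cite[Theorem 9.19]{GT}}] \label{propreg}
If $v\in C^2(B)$ solves $a^{ij}v_{ij}=f$ with $a^{ij},f\in C^1(B)$, then $v\in W^{3,m}_{\mathrm{loc}}(B)$ for all $m<\infty$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 9.22]{GT}}] \label{propharnack}
If $v\in W^{2,n}_{\mathrm{loc}}(B)$ is nonnegative and $a^{ij}v_{ij}\le K(v+|Dv|)$ almost everywhere, then
$$\|v\|_{L^q(B_{1/2})}\le C\inf_{B_{1/2}}v,$$
where $C,q>0$ depend only on $n$, $\Lambda$ and $K$.
\end{proposition}

In \cite{GT} the hypothesis is written as $a^{ij}v_{ij}+b^iv_i+cv\le0$ with bounded coefficients. Here $c=-K$ and $b=-KDv/|Dv|$, with $b=0$ where $Dv=0$.

\section{A differential inequality} \label{sectiondi}

Let $u$ be as in Theorem \ref{mainthm}. The letter $C$ denotes uniform constants, and only the indices $a,b$ are summed when repeated. Set
$$Lv=F^{ab}v_{ab}+F^{p_a}v_a, \qquad |\xi|_F^2=F^{ab}\xi_a\xi_b.$$
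Differentiating \eqref{eqn} once gives
\begin{equation} \label{once}
F^{ab}(u_k)_{ab}=-F^{p_a}u_{ak}-F^uu_k-F^{x_k}.
\end{equation}
The coefficients and the right side are $C^1$, so Proposition \ref{propreg} shows that the entries of $D^2u$ belong to $C^1(B)\cap W^{2,n}_{\mathrm{loc}}(B)$. Smooth functions of $D^2u$ belong to the same class, and the usual chain and product rules hold for their second derivatives almost everywhere. Our aim is to prove the following.

\begin{lemma} \label{lemmadi}
For $\ve>0$ let $W=D^2u+\ve I$, and let $t=t(W)$ be as in Proposition \ref{propt}. Then
$$Lt\le C(t+|Dt|) \quad \textrm{almost everywhere on } B,$$
with $C$ uniform, and in particular independent of $\ve$.
\end{lemma}

The equation and the condition \eqref{convex} enter through the next lemma.

\begin{lemma} \label{lemmashift}
At almost every $x\in B$, in orthonormal coordinates for which $u_{ij}(x)=\lambda_i\delta_{ij}$, we have for all $i$ and all $s>0$,
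$$Lu_{ii}\le 2\sum_j\frac{|Du_{ij}|_F^2}{\lambda_j+s}+C(\lambda_i+s).$$
\end{lemma}

\begin{proof}
Take a point $x$ at which all first derivatives of the equations \eqref{once} hold. They form a tensor identity, so we are free to rotate coordinates. At $x$, write $A=D^2u$, $T=D^2u_i$ and $E=(F^{ab})$. Let $D^2F[\,\cdot\,]$ be the Hessian of $F$ in all its variables at $(A,Du,u,x)$, regarded as a quadratic form, and define
$$H(X)=D^2F[(X,0,u_i,e_i)], \qquad X\in\Sym_n,$$
where $e_i$ is the $i$th coordinate vector. Since $Du_i=\lambda_ie_i$, the second derivative of \eqref{eqn} in the direction $e_i$ gives
$$Lu_{ii}=-F^u\lambda_i-D^2F[(T,\lambda_ie_i,u_i,e_i)]\le -H(T)+C\lambda_i.$$
The $j$th row of $T$ is $Du_{ij}$, so it remains to show that
\begin{equation} \label{claim}
-H(T)\le 2\tr\big(ET(A+sI)^{-1}T\big)+Cs.
\end{equation}

Assume first that $A$ is positive definite. For $X\in\Sym_n$ and small $\tau$, let
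$$A_\tau=(A^{-1}-\tau A^{-1}XA^{-1})^{-1}=A+\tau X+\tau^2XA^{-1}X+O(\tau^3).$$
By \eqref{convex}, the function $\tau\mapsto F(A_\tau,Du(x),u(x)+\tau u_i(x),x+\tau e_i)$ is convex near $0$. Taking its second derivative at $0$ gives the form of the condition used in \cite{BG,SW2}:
$$-H(X)\le 2\tr(EXA^{-1}X).$$
Now $H$ is a quadratic polynomial with uniformly bounded coefficients, and $|T|\le C$. Hence there is a uniform $M>0$ such that, whenever $|X|\le\Lambda^2|T|$,
$$-H(T)\le -H(X)+2M|X-T|\le 2\tr(EXA^{-1}X)+2M|X-T|.$$
Choosing $X$ as in Proposition \ref{propshift} proves \eqref{claim}.

This proof of \eqref{claim} did not use the equation. So if $A$ is singular, we may run it at the point $(A+\delta I,Du,u,x)$, with the same $T$. For small $\delta>0$ the ellipticity bounds hold there with $2\Lambda$ in place of $\Lambda$. Since $F$ is $C^2$, letting $\delta\to0$ gives \eqref{claim}.
\end{proof}

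\begin{proof}[Proof of Lemma \ref{lemmadi}]
Put $V=W/t$ and $P=(I+V)^{-1}$, so that $\tr P=\ell-\frac12$ on $B$. Differentiating this identity twice, using $\partial_aP=-P(\partial_aV)P$, we get
\begin{equation} \label{constraint}
\tr(P^2\partial_aV)=0, \qquad \tr(P^2LV)=2F^{ab}\tr\big(P^2(\partial_aV)P(\partial_bV)\big),
\end{equation}
where $L$ acts on each entry. From $W=tV$ we also have
\begin{equation} \label{product}
LW=(Lt)V+2F^{ab}t_a\,\partial_bV+t\,LV.
\end{equation}

Fix a point where \eqref{constraint}, \eqref{product} and Lemma \ref{lemmashift} hold, and rotate coordinates so that $W$ is diagonal there, with entries $w_i=\lambda_i+\ve$. Then $P$ is diagonal with entries $\theta_i=t/(t+w_i)$, and $\theta_iV_{ii}=1-\theta_i$. Multiply \eqref{product} by $P^2$ and take the trace. By \eqref{constraint} the middle term drops out, leaving
\begin{equation} \label{identity}
\sum_i\theta_i^2\,Lu_{ii}=\Big(\sum_i\theta_i(1-\theta_i)\Big)Lt+2\sum_{i,j}\theta_i^2\,\frac{|t\,DV_{ij}|_F^2}{t+w_j}.
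\end{equation}

We bound the left side by Lemma \ref{lemmashift}, choosing at our point
$$s=\ve+t+r, \qquad \textrm{where } r=t+|Dt|.$$
Then $\lambda_j+s=(t+w_j)+r$ and $Du_{ij}=t\,DV_{ij}+V_{ij}\,Dt$, so the Cauchy-Schwarz inequality gives
$$\frac{|Du_{ij}|_F^2}{\lambda_j+s}\le\frac{|t\,DV_{ij}|_F^2}{t+w_j}+\frac{V_{ij}^2\,|Dt|_F^2}{r}.$$
After multiplying by $2\theta_i^2$ and summing, the first term on the right is exactly the last term of \eqref{identity}. These cancel, and what remains is
$$\Big(\sum_i\theta_i(1-\theta_i)\Big)Lt\le 2\sum_i(1-\theta_i)^2\,\frac{|Dt|_F^2}{r}+C\sum_i\theta_i^2(\lambda_i+s).$$
Here $|Dt|_F^2\le\Lambda r^2$ and $\theta_i\lambda_i\le t\le r$. Also $s\le(2n+2)r$, because $\ve\le w_\ell\le2nt$ by \eqref{compare}. Thus the right side is at most $Cr$. The coefficient of $Lt$ is at least $\frac1{4n}$, again by \eqref{compare}, and the lemma follows.
\end{proof}

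\begin{remark}
In \cite{SW2} the test matrix $X$ is obtained from $D^2u_i$, up to sign, by setting some rows and columns to zero, and the resulting partial sum is bounded by a full one (inequality (3.10) in the arXiv version). That step is immediate when $(F^{ab})$ and $D^2u$ are diagonal in the same frame. In general it needs a further argument, since setting components of $\xi$ to zero can increase $|\xi|_F$. The matrix $X$ of Proposition \ref{propshift} is a smoothed version of this truncation, and requires no relation between $(F^{ab})$ and $D^2u$.
\end{remark}

\section{Proof of Theorem \ref{mainthm}} \label{sectionproof}

Let $\ve>0$. The function $t=t(D^2u+\ve I)$ is positive and lies in $W^{2,n}_{\mathrm{loc}}(B)$. Since the $F^{p_a}$ are uniformly bounded, Lemma \ref{lemmadi} gives $F^{ab}t_{ab}\le C(t+|Dt|)$ almost everywhere. Proposition \ref{propharnack} therefore applies to $t$, with uniform constants $C$ and $q$. Together with \eqref{compare}, it yields
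$$\|\lambda_\ell\|_{L^q(B_{1/2})}\le 2n\,\|t\|_{L^q(B_{1/2})}\le 2nC\inf_{B_{1/2}}t\le 4n^2C\Big(\inf_{B_{1/2}}\lambda_\ell+\ve\Big).$$
Letting $\ve\to0$ proves the theorem, with $C_0=4n^2C$. \qed

\end{document}
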